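\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lm}{\lambda}
\newcommand{\sg}{\sigma}
\newcommand{\ov}[1]{\overline{#1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Multi-strings with prescribed mass]{Self gravitating multi-strings with prescribed mass and the degree of Liouville-type equations with several exponentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 \textit{Mathematics Subject Classification:} 35B44, 35B45, 35J61, 47H11.}

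\begin{abstract}
The equation $-\Delta u=e^{au}+\prod_j|x-z_j|^{2n_j}e^u$ in the plane describes $N=\sum_j n_j$ self gravitating cosmic strings. For $a<\frac1{N+1}$, which is the physical regime, and for $a\ge1$, we prove that all but finitely many of the masses attained by radial solutions with superimposed strings are attained by \emph{every} configuration of $N$ strings. For $\frac1{N+1}<a<\frac12$ we show that this is false. The existence result follows from a priori bounds and an explicit formula for the Leray--Schauder degree, valid for every $a>0$ and every mass outside a discrete set. Both are proved for singular Liouville-type equations on the sphere with any finite number of exponentials. The key fact is that, although the mass of a single bubble can vary continuously, the limiting mass of a blow up sequence is determined by the combinatorial type of its bubble tree.
\end{abstract}
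\maketitle

\noindent{\bf Keywords}: Self gravitating cosmic strings, Singular Liouville equations, Mass quantization, Leray--Schauder degree.

\section{Introduction}

Fix $a>0$, distinct points $z_1,\dots,z_J\in\R^2$ and multiplicities $n_1,\dots,n_J>0$, and put $N=\sum_jn_j$. We look for classical solutions of
\begin{equation}\label{CS}
\begin{cases}
-\Delta u=e^{au}+\prod_{j=1}^J|x-z_j|^{2n_j}e^u=:f\quad\text{in }\R^2,\\[2pt]
\frac1{2\pi}\int_{\R^2}f=\beta,\qquad u=-\beta\log|x|+O(1)\ \text{ as }|x|\to\infty.
\end{cases}
\end{equation}
For integer $n_j$ this problem describes $N$ parallel strings in the massive $W$-boson model coupled with Einstein's equations \cite{AO}, \cite{Y}. The constant $a$ is proportional to Newton's constant, so it is small in the physical situation, and the \emph{mass} $\beta$ measures the energy. Integrability of $f$ forces $\beta>\max\{\frac2a,2(N+1)\}$. The main question is which masses and which positions of the strings can be prescribed.

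Most of what is known concerns superimposed strings, that is $J=1$ and $z_1=0$. In that case the behavior at infinity in \eqref{CS} is automatic \cite{CGS}. For $a\neq\frac1{N+1}$, Poliakovsky and Tarantello \cite{PT} proved that a radial solution exists if and only if $\beta$ lies in
\begin{equation}\label{IaN}
I_{a,N}=\begin{cases}
\left(\max\{4(N+1),\frac4a-4(N+1)\},\ \frac4a\right)&\text{if }a<\frac1{N+1},\\[4pt]
\left(\max\{\frac4a,4(N+1)-\frac4a\},\ 4(N+1)\right)&\text{if }a>\frac1{N+1}.
\end{cases}
\end{equation}
The existence of strings at different points was posed as a problem by Yang \cite{Y}. Chae \cite{Ch} constructed such solutions by perturbing the Liouville equation. His method relies on a small parameter and does not allow one to prescribe $\beta$.

A global theory requires a priori bounds. Bartolucci and Castorina \cite{BC}, whose work is our starting point, derived from the Alexandrov--Bol inequality a lower bound for the mass carried by a blow up point. Tarantello \cite{T} studied the limiting masses of blow up sequences for $J=1$, see also \cite{BT17}. She obtained explicit lists in several ranges, including $a<\frac1{N+1}$, while for $a>\frac2{N+1}$ her alternatives leave a whole interval of possible values. She also proposed to use blow up analysis in a degree argument, in order to find strings located at different points. Here we carry out this program. For every $a>0$ and every configuration we prove compactness, and compute the degree, for all $\beta$ outside a discrete set which does not depend on the points $z_j$. The main consequence (see Theorem \ref{strings}) is the following.

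\begin{quote}\it
If the $n_j$ are integers and either $a<\frac1{N+1}$ or $a\ge1$, then for all but finitely many $\beta\in I_{a,N}$ problem \eqref{CS} has a solution for every choice of the distinct points $z_1,\dots,z_J$.
\end{quote}

For $N$ simple strings and small $a$, the degree runs through the values $-\binom Nl$, $l=0,\dots,N$, as $\beta$ crosses $I_{a,N}$. Some restriction on $a$ is necessary: if $\frac1{N+1}<a<\frac12$, then each mass $\beta\notin4\mathbb N$ is lost when $N$ simple strings are moved far apart, see Proposition \ref{obstr}.

We work in a more general setting, which we now describe. Let $\Sp\subset\R^3$ be the unit sphere, with the chordal distance $|x-y|$ and the corresponding balls $B(x,\rho)$. Fix exponents $a_1,\dots,a_m>0$, a nonempty finite set $S\subset\Sp$ and numbers $b_i(\xi)>0$ for $\xi\in S$. For $s>0$ we consider continuous solutions of
\begin{equation}\label{P}
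-\Delta v=8\pi\sum_{i=1}^mh_ie^{a_iv}-2s\ \text{ on }\Sp,\qquad
h_i=e^{\phi_i}\prod_{\xi\in S}|x-\xi|^{2a_ib_i(\xi)-2},
\end{equation}
where $\phi_i\in C^1(\Sp)$. Thus $s=\sum_i\int h_ie^{a_iv}$ is the total mass. In these units, a bubble made of the $i$-th exponential alone has mass $1/a_i$ at a regular point and $b_i(\xi)$ at $\xi\in S$. We set
$$
b_*=\min_i\frac1{a_i},\qquad b(\xi)=\min_ib_i(\xi).
$$
If $g(X)$ is a formal series in real powers of $X$, with finitely many exponents below any bound, then $[g]_s$ denotes the sum of the coefficients of the powers $X^t$ with $t<s$. Theorem \ref{degree} states that the degree of \eqref{P} is $[g]_s$, where
\begin{equation}\label{g}
g(X)=(1-X^{b_*})^{2-|S|}\prod_{\xi\in S}\big(1-X^{b(\xi)}\big).
\end{equation}

For $m=1$ the compactness theory is due to Brezis--Merle \cite{BM}, Li--Shafrir \cite{LS}, Li \cite{Li} and Bartolucci--Tarantello \cite{BT02}, and \eqref{g} is the formula of Chen and Lin \cite{CL1}, \cite{CL2}. This covers \eqref{CS} only when $a=1$. That theory rests on the fact that entire solutions of the Liouville equation have a fixed mass, which fails as soon as $m=2$: by \cite{PT}, for $a\ne1$ the masses of the entire solutions of $-\Delta u=e^{au}+e^u$ fill an interval. For this reason we do not classify bubbles at all. We read the solutions in logarithmic scale, where they converge to a piecewise linear function on a finite tree (Theorem \ref{blowup}). A quadratic identity then shows that two such trees of the same combinatorial type have the same mass (Lemma \ref{type}). A second difficulty is peculiar to \eqref{CS}, where the strength of the singularity at infinity depends on $\beta$. The critical masses move with $\beta$, and we must exclude that $\beta$ stays critical along an interval (Lemma \ref{moving}).

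Several of our tools come from earlier work. The selection of bubbles and the use of Pohozaev identities at intermediate scales are classical, see \cite{LS}, \cite{BT02}, \cite{LWZ}. To compute the degree we cut the sphere along annuli and use the rotational symmetry of the pieces, so that no asymptotic expansion of blow up solutions is needed. Symmetry was used for this purpose by Lin \cite{Lin}. Annular cuts were recently used for mean field equations with one exponential by Ahmedou, Hu, Wang and Zhang \cite{AHWZ}, see also \cite{ATW}. Proposition \ref{obstr} adapts the holonomy argument of Mondello and Panov \cite{MP} to variable curvature.

Section \ref{s2} contains two standard lemmas and the algebra of trees. The blow up analysis is in section \ref{s3} and the degree is computed in section \ref{s4}. In section \ref{s5} we return to cosmic strings. A lemma on equivariant maps is proved in the Appendix.

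\section{Preliminaries: a Pohozaev identity and balanced trees}\label{s2}

The kernel $G(x,y)=-4\log|x-y|$ satisfies $-\Delta_xG=8\pi\delta_y-2$. The deformations of section \ref{s4} lead us to consider kernels $K=G+R$ with $R\in C^1(\Sp\times\Sp)$, and cut-off functions $\eta\in C^1(\Sp)$ with $0\le\eta\le1$. For $(w,c)\in C(\Sp)\times\R$ we write
$$
v=w+c,\qquad d\mu_i=\eta h_ie^{a_iv}dx,\qquad d\mu=\sum_id\mu_i=F\,dx,\qquad M(w,c)=\mu(\Sp),
$$
and we study the equation
\begin{equation}\label{FP}
w=T_c(w):=\int K(\cdot,y)\,d\mu(y).
\end{equation}
Since $h_i\in L^r$ for some $r>1$, the map $(w,c)\mapsto T_c(w)\in C(\Sp)$ is continuous and compact, and solutions are $C^1$ outside $S$. Equation \eqref{P} is equivalent to \eqref{FP} with $K=G$, $\eta=1$ and $M(w,c)=s$.

For a tangent vector field $Y$ we put
$$
Q_Y(x,x')=\frac{(Y(x)-Y(x'))\cdot(x-x')}{|x-x'|^2}.
$$
For example, the field $Y_y(x)=(x\cdot y)x-y$ satisfies $|Y_y(x)|\le|x-y|$ and
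\begin{equation}\label{conf}
\dv Y_y=2x\cdot y,\quad Y_y\cdot\nabla\log|x-y|=\frac{1+x\cdot y}2,\quad Q_{Y_y}(x,x')=\frac{x\cdot y+x'\cdot y}2.
\end{equation}

\begin{lemma}[Pohozaev identity]\label{poho}
Let $(w,c)$ solve \eqref{FP} and let $Y$ be a smooth tangent field which vanishes on $S\cap\operatorname{supp}\eta$. Then
\begin{multline*}
\sum_i\frac1{a_i}\int(\dv Y+Y\cdot\nabla\log h_i)\,d\mu_i+\sum_i\frac1{a_i}\int(Y\cdot\nabla\eta)\,h_ie^{a_iv}dx\\
=\iint\big(2Q_Y(x,y)-Y(x)\cdot\nabla_xR(x,y)\big)\,d\mu(x)d\mu(y).
\end{multline*}
\end{lemma}

\begin{proof}
Integrate $a_i^{-1}\dv(\eta h_ie^{a_iv}Y)$ outside the balls $B(\xi,\rho)$, $\xi\in S$. The boundary terms are $O(\rho^{2a_ib_i(\xi)})$, so the left hand side equals $-\int Y\cdot\nabla v\,d\mu$. Now insert \eqref{FP} and symmetrize the term containing $G$. The double integral converges absolutely, because $|Y|F\in L^{r'}$ for some $r'>2$.
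\end{proof}

The next lemma is a version of the Brezis--Merle estimate \cite{BM}.

\begin{lemma}\label{small}
There is $\eps_1>0$, depending only on $r$ and the $a_i$, with the following property. Let $O$ be open, and consider a family of solutions of \eqref{FP} with $c\le0$ and $\mu(O)\le\eps_1$, along which $M$, $\|R\|_\infty$ and $\|h_i\|_{L^r}$ are bounded. Then $w$ is uniformly bounded on compact subsets of $O$.
\end{lemma}

\begin{proof}
Clearly $w\ge-C$. On an open set $O'\Subset O$ we have $w\le C+4\int_O\log\frac2{|x-y|}d\mu(y)$, so by Jensen's inequality $e^{w/(4\eps_1)}$ is bounded in $L^1(O')$. If $\eps_1$ is small, then $F$ is bounded in $L^{(1+r)/2}(O')$, and \eqref{FP} bounds $w$ on compact subsets of $O'$.
\end{proof}

We now introduce the objects which describe blow up. If $e$ is an edge and $\zeta$ a vertex of a rooted tree, we write $e\prec\zeta$ when $e$ lies on the path from the root to $\zeta$.

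\begin{definition}\label{bal}
Consider a finite rooted tree with edge lengths $l_e>0$. Each edge is either \emph{regular} or labelled by one point of $S$, and the edges labelled by $\xi$ form a (possibly empty) path issuing from the root. Put $b_i(e)=1/a_i$ if $e$ is regular and $b_i(e)=b_i(\xi)$ if $e$ is labelled by $\xi$. Let each vertex $\zeta$ other than the root carry numbers $\nu_1(\zeta),\dots,\nu_m(\zeta)\ge0$, and set
$$
\sg_{e,i}=\sum_{\zeta:\,e\prec\zeta}\nu_i(\zeta),\qquad \sg_e=\sum_i\sg_{e,i}.
$$
The tree is \emph{balanced} if
\begin{align}
&\sg_e^2=\sum_ib_i(e)\sg_{e,i}>0&&\text{for every edge }e,\label{B1}\\
&\sum_{e\prec\zeta}l_e\big(4\sg_e-2b_i(e)\big)=1&&\text{whenever }\nu_i(\zeta)>0.\label{B2}
\end{align}
Its \emph{mass} is $\sg=\sum_{\zeta,i}\nu_i(\zeta)$. Its \emph{type} consists of the underlying labelled rooted graph and the set of pairs $(\zeta,i)$ with $\nu_i(\zeta)>0$. The tree reduced to the root is balanced and has mass $0$.
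\end{definition}

\begin{lemma}\label{type}
Two balanced trees of the same type have the same mass.
\end{lemma}

\begin{proof}
We use primes for the second tree. Multiply \eqref{B2}, written for the first tree, by $\nu_i'(\zeta)$ and sum over $\zeta$ and $i$. Using \eqref{B1} for the second tree we get
$$
\sg'=\sum_el_e\big(4\sg_e\sg_e'-2(\sg_e')^2\big).
$$
When the two trees coincide this reads $\sg=2\sum_el_e\sg_e^2$. Therefore
$$
\sg-\sg'=2\sum_el_e(\sg_e-\sg_e')^2\ge0.
$$
Exchanging the two trees gives $\sg'\ge\sg$.
\end{proof}

\section{Finiteness of the blow up masses}\label{s3}

Let $(w_k,c_k)$ be a sequence of solutions of \eqref{FP}. The set $S$ and the exponents $a_i$ are fixed, while the other data may depend on $k$. We assume the following.

\noindent{\bf (a)} The functions $\phi_{i,k}$ and $R_k$ are bounded in $C^1$, $b_{i,k}(\xi)\to b_i(\xi)>0$, and $\mu_k(\Sp)\to\sg<\infty$.

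\noindent{\bf (b)} There are an open set $Z$ and a compact set $Z_0\subset Z$, both possibly empty and with $Z_0\ne\Sp$, such that $\eta_k=1$ outside $Z_0$ and the densities $F_k$ are uniformly bounded on $Z$.

\begin{theorem}\label{blowup}
There is a nondecreasing function $\mathfrak n:[0,\infty)\to\mathbb N$, depending only on $a_1,\dots,a_m$ and $|S|$, such that, if {\bf (a)} and {\bf (b)} hold and $\|v_k\|_\infty\to\infty$, then:

\noindent{\bf (i)} $c_k\to-\infty$;

\noindent{\bf (ii)} $\sg$ is the mass of a balanced tree with at most $\mathfrak n(\sg)$ vertices;

\noindent{\bf (iii)} if moreover, for some $\xi\in S$, the $F_k$ depend only on $|x-\xi|$ and are supported in a fixed ball $B(\xi,\rho_0)$ with $\rho_0\le1$ whose closure contains no other point of $S$, then $\sg\in\{0,b(\xi)\}$.
\end{theorem}

Let $\Sigma$ be the set of those $\sg\ge0$ which are the mass of a balanced tree with at most $\mathfrak n(\sg)$ vertices. It depends only on the numbers $a_i$ and $b_i(\xi)$. Since there are finitely many types with a given number of vertices, Lemma \ref{type} and Theorem \ref{blowup} give at once:

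\begin{corollary}\label{finite}
The set $\Sigma$ has finitely many points in each bounded interval. The solutions of \eqref{P} are uniformly bounded when $s$ ranges in a compact subset of $(0,\infty)\setminus\Sigma$ and the $\phi_i$ in a bounded subset of $C^1$.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{blowup}]
We pass to subsequences freely. Put $\lm_k=\|v_k\|_\infty$. By \eqref{FP}, $w_k\ge-C$ and $\int|w_k|\le C$. Since the mass outside $Z_0$ is bounded, the first estimate gives $c_k\le C$. The second gives $|c_k|\le\lm_k+C$. So we may assume that $c_k/\lm_k\to\gamma\le0$.

\smallskip\noindent{\bf Step 1.} We find finite sets $X_k\supset S$ such that $\delta_k=\dist(\cdot,X_k)$ satisfies
\begin{equation}\label{sel}
\delta_k^2F_k\le C\quad\text{on }\Sp.
\end{equation}
Start with $X_k=S$. The function $\delta_k^2F_k$ extends continuously by zero on $X_k$. If \eqref{sel} fails, let $y_k$ be a maximum point and $\eps_k=F_k(y_k)^{-1/2}$, so that $\eps_k=o(\delta_k(y_k))$ along a subsequence. Then $y_k\notin Z$, hence $\eta_k=1$ on $B(y_k,\eps_k)$. Also $F_k\le4\eps_k^{-2}$ on $B(y_k,\delta_k(y_k)/2)$. It follows that on $B(y_k,\eps_k)$, for large $k$,
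$$
|\nabla v_k(x)|\le4\int\frac{d\mu_k(y)}{|x-y|}+C\le\frac{4(8\pi+\sg+1)}{\eps_k},\qquad|\nabla\log h_{i,k}|=o(\eps_k^{-1}).
$$
Hence $\mu_k(B(y_k,\eps_k))\ge\eps_0$, where $\eps_0>0$ depends only on $\sg$ and the $a_i$, and is nonincreasing in $\sg$. Add $y_k$ to $X_k$ and repeat.

If $(y_k',\eps_k')$ was selected before $(y_k,\eps_k)$, then at the later stage $\delta_k^2F_k\le16$ on $B(y_k',2\eps_k')$, so $|y_k-y_k'|\ge2\eps_k'$. Also $|y_k-y_k'|\ge\delta_k(y_k)\ge2\eps_k$. The selected balls are therefore disjoint, and the process stops with $X_k=\{x_k^1,\dots,x_k^n\}$ and $n\le|S|+\sg/\eps_0$. We may assume that $x_k^j\to x^j$.

\smallskip\noindent{\bf Step 2.} We pass to the limit in logarithmic scale. Put $\rho_k(t)=2e^{-t\lm_k}$. We have $\|F_k\|_{L^r}\le e^{C\lm_k}$ for some fixed $r>1$. By H\"older's inequality we can thus fix $t_*>1$ so large that
\begin{equation}\label{deep}
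\sup_x\int_{B(x,\rho_k(t_*-1))}\Big(1+\log\frac2{|x-y|}\Big)d\mu_k(y)\to0.
\end{equation}
For $0\le\rho\le2$ let $\tau_k(\rho)=\min\{t_*,\lm_k^{-1}\log(2/\rho)\}$. We may assume that $\tau_k(|x_k^j-x_k^{j'}|)\to t_{jj'}$. By the triangle inequality, $t_{jj''}\ge\min\{t_{jj'},t_{j'j''}\}$.

Take $n$ copies of $[0,t_*]$, called \emph{rays}, and glue the rays $j$ and $j'$ along $[0,t_{jj'}]$. The result is a compact metric tree $\T$ with root $o$. The point $\zeta=(j,t)$ has \emph{depth} $t$, and for $\zeta'=(j',t')$ we let $\zeta\wedge\zeta'=\min\{t,t',t_{jj'}\}$. This is the length of the common part of the paths from $o$ to $\zeta$ and $\zeta'$. The rays of two points of $S$ meet only at $o$.

Define $\pi_k:\Sp\to\T$ by $\pi_k(x)=(j,\tau_k(\delta_k(x)))$, where $j$ is the least index with $|x-x_k^j|=\delta_k(x)$. We may assume that $(\pi_k)_*\mu_{i,k}\rightharpoonup\nu_i$. The measure $\nu=\sum_i\nu_i$ has total mass $\sg$, and by \eqref{deep} it has no mass at depth greater than $t_*-1$.

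If $x_k^j$ and $x_k^{j'}$ are nearest to $x$ and $y$ respectively, then
$$
\max\{|x-y|,\delta_k(x)\}\quad\text{and}\quad\max\{\delta_k(x),\delta_k(y),|x_k^j-x_k^{j'}|\}
$$
differ at most by a factor $4$. Hence, uniformly in $x$ and $y$,
\begin{equation}\label{ultra}
\tau_k\big(\max\{|x-y|,\delta_k(x)\}\big)=\pi_k(x)\wedge\pi_k(y)+o(1).
\end{equation}
In $\int G(x,y)\,d\mu_k(y)$ we can replace $|x-y|$ by $\max\{|x-y|,\delta_k(x),\rho_k(t_*)\}$ with a bounded error. If $\delta_k(x)\ge\rho_k(t_*)$, this holds because $F_k\le C\delta_k(x)^{-2}$ on $B(x,\delta_k(x)/2)$. Otherwise it follows from \eqref{deep}. So \eqref{FP} and \eqref{ultra} give, uniformly on $\Sp$,
\begin{equation}\label{U}
\frac{v_k}{\lm_k}=U\circ\pi_k+o(1),\qquad U(\zeta)=\gamma+4\int_\T\zeta\wedge\zeta'\,d\nu(\zeta').
\end{equation}
In particular $U\not\equiv0$.

\smallskip\noindent{\bf Step 3.} We show that $\nu$ consists of boundedly many atoms. Define $b_i$ on $\T\setminus\{o\}$ to be $b_i(\xi)$ on the ray of $\xi\in S$ and $1/a_i$ elsewhere, and set $L_i(\zeta)=U(\zeta)-2\int_o^\zeta b_i$. By \eqref{U}, and by \eqref{ultra} with $y\in S$,
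\begin{equation}\label{L}
\log\big(\delta_k^2h_{i,k}e^{a_iv_k}\big)=a_i\lm_k\big(L_i\circ\pi_k+o(1)\big)\quad\text{uniformly on }\{\delta_k\ge\rho_k(t_*)\}.
\end{equation}
The integral of $\delta_k^{-2}$ over this set is $O(\lm_k)$. Together with \eqref{deep}, this gives $\mu_{i,k}(\{L_i\circ\pi_k<-\eps\})\to0$ for each $\eps>0$. Hence $\nu_i(\{L_i<0\})=0$.

Call a component of $\T\setminus\{o\}$ \emph{charged} if it has positive $\nu$-measure. All rays through a given component have the same limit point $x^j$, and by {\bf (b)} this point is not in $Z$ if the component is charged. Take a ray $j$ through a charged component, a depth $t\in(0,t_*)$ different from all the $t_{jj'}$, and points $x$ with $|x-x_k^j|=\rho_k(t)$. Then $\pi_k(x)\to(j,t)$ and $\eta_k(x)=1$, so \eqref{sel} and \eqref{L} give $L_i(j,t)\le0$. Thus $L_i\le0$ on charged components. Since also $L_i(o)=\gamma\le0$, we conclude that
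\begin{equation}\label{supp}
\operatorname{supp}\nu_i\subset\{L_i=0\}.
\end{equation}
The root, the branching points and the leaves divide $\T$ into at most $2n$ open segments. On each of them $b_i$ is constant and $L_i''=-4\nu$. On a segment of a charged component, the concave function $L_i\le0$ vanishes on a (possibly empty or degenerate) interval, and $\nu=0$ in the interior of that interval. So on this segment $\nu_i$ has at most two atoms and no other mass.

We take as vertices of $\T$ the root, the branching points, the leaves and the atoms of $\nu$. There are at most $1+2n(2m+1)$ of them, and this defines $\mathfrak n(\sg)$. We define $l_e$, $b_i(e)$, $\sg_{e,i}$ and $\sg_e$ as in Definition \ref{bal}, labelling by $\xi$ the edges on the ray of $\xi$. Then \eqref{supp} becomes
\begin{equation}\label{B2g}
\sum_{e\prec\zeta}l_e\big(4\sg_e-2b_i(e)\big)=-\gamma\qquad\text{whenever }\nu_i(\{\zeta\})>0.
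\end{equation}

\smallskip\noindent{\bf Step 4.} We prove \eqref{B1} for every edge $e$ with $\sg_e>0$. Choose a ray $j$ containing $e$, namely the ray of $\xi$ if $e$ is labelled by $\xi$, and write $y_k=x_k^j$. Fix depths $t'<t<t''$ in the interior of $e$, and let $B_k'=B(y_k,\rho_k(t'))$ and $B_k''=B(y_k,\rho_k(t''))$. By \eqref{ultra} with $y=y_k$, both $\mu_{i,k}(B_k')$ and $\mu_{i,k}(B_k'')$ tend to $\sg_{e,i}$. For large $k$ we have $\eta_k=1$ on $B_k'$, and $B_k'\cap S$ is $\{\xi\}$ or empty according as $e$ is labelled by $\xi$ or regular.

Apply Lemma \ref{poho} to $Y=\chi(|x-y_k|/\rho_k(t))\,Y_{y_k}$, where $\chi$ is smooth, $\chi=1$ on $[0,\frac12]$ and $\chi=0$ on $[1,\infty)$. These fields are uniformly Lipschitz, vanish on $S$ and tend to zero uniformly. So the integrands are bounded, and neither the annulus $B_k'\setminus B_k''$ nor the term with $R_k$ contributes in the limit. By \eqref{conf},
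$$
\dv Y+Y\cdot\nabla\log h_{i,k}\to2a_ib_i(e)\ \text{ on }B_k'',\qquad Q_Y\to1\ \text{ on }B_k''\times B_k'',
$$
uniformly. If one of its arguments is outside $B_k'$, then $|Q_Y|\le C\rho_k(t)/\rho_k(t')\to0$. In the limit we obtain \eqref{B1}.

\smallskip\noindent{\bf Step 5.} Multiply \eqref{B2g} by $\nu_i(\{\zeta\})$ and sum. By Step 4,
$$
2\sum_el_e\sg_e^2=-\gamma\sg.
$$
If $\gamma=0$, then all the $\sg_e$ vanish and $U\equiv0$, which contradicts Step 2. So $\gamma<0$. As this applies to any subsequence, {\bf (i)} follows. By \eqref{supp} the root carries no mass. Deleting the edges with $\sg_e=0$ and dividing the lengths by $|\gamma|$, we get a balanced tree of mass $\sg$. This proves {\bf (ii)}.

In case {\bf (iii)} no point is added in Step 1. Otherwise, rotating $B(y_k,\eps_k)$ about $\xi$, we would find unboundedly many disjoint balls of mass at least $\eps_0$. So $\nu$ lives on the ray of $\xi$. If $\sg>0$, then on this ray $L_i=U-2b_i(\xi)t\le0$ for all $i$. By \eqref{supp}, $\nu_i=0$ unless $b_i(\xi)=b(\xi)$. Then \eqref{B1} for the first edge reads $\sg^2=b(\xi)\sg$.
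\end{proof}

\section{The degree formula}\label{s4}

Let $K=G$, $\eta=1$ and $s\in(0,\infty)\setminus\Sigma$. By Corollary \ref{finite}, the Leray--Schauder degree $d(s)$ of the map
$$
(w,c)\mapsto\big(w-T_c(w),\,M(w,c)-s\big)
$$
on large balls of $C(\Sp)\times\R$ is well defined, locally constant in $s$ and independent of the $\phi_i$. We call it the degree of \eqref{P}.

\begin{theorem}\label{degree}
For every $s\in(0,\infty)\setminus\Sigma$ we have $d(s)=[g]_s$, with $g$ given by \eqref{g}. In particular \eqref{P} has a solution if $[g]_s\ne0$.
\end{theorem}

\begin{proof}
We use the fixed point index of an isolated compact set of fixed points of a compact map, with its homotopy, additivity, product and commutativity properties \cite{GD}. We write $c\ll0$ to mean ``for all sufficiently negative $c$''. Fix a large $M_0\notin\Sigma$. Since $d$ is locally constant and $[g]_s$ is left continuous, it is enough to prove the formula for all $s<M_0$ outside a finite set.

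\smallskip\noindent{\bf Step 1.} We show that, for $c_0\ll0$, $d(s)$ is the index of the set of fixed points of $T_{c_0}$ with $M<s$.

The solutions of \eqref{FP} with $M\le s+1$ satisfy $c<c_1$ for some $c_1$. Choose $c_0$ so that no solution with $M=s$ has $c\le c_0$. By Theorem \ref{blowup}(i), the solutions with $M\le s+1$ and $c\ge c_0-1$ satisfy $\|w\|_\infty<C_0$ for some $C_0$. So $d(s)$ can be computed on
$$
\Omega=\{\|w\|_\infty<C_0,\ M<s+1,\ c_0-1<c<c_1\}.
$$
At a solution of \eqref{FP} on $\partial\Omega$, either $M=s+1$ or $c=c_0-1$. In both cases $M-s$ and $\Psi=\max\{M-s,\,c-c_0\}$ are nonzero and have the same sign. We can therefore replace $M-s$ by $\Psi$. The zeros of the new map are the fixed points of $T_{c_0}$ with $M<s$, and $\Psi=c-c_0$ near them. The assertion follows.

\smallskip\noindent{\bf Step 2.} We choose weights which keep the bubbles away from some annuli. Fix $\rho<\frac1{10}$ so that the balls $B(\xi,10\rho)$, $\xi\in S$, have disjoint closures, and let
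$$
A_j=\bigcup_{\xi\in S}\big\{x:\ \big||x-\xi|-5\rho\big|<j\rho\big\},\qquad j=1,\dots,4.
$$
The set $\Sp\setminus A_1$ consists of the caps $D_\xi=\ov{B(\xi,4\rho)}$ and of a remaining part $D_0$. We call these sets the \emph{pieces}. Fix smooth functions as follows:
\begin{itemize}
\item $\varphi$ depends only on $|x-\xi|$ in each $B(\xi,10\rho)$, and $|\nabla\varphi|\ge1$ on $A_4$;
\item $\chi_0>0$ on $(0,\infty)$, $\chi_0(t)=t$ near $0$ and $\chi_0(t)=1$ for $t\ge\rho$;
\item $0\le\eta_1\le1$, $\eta_1=0$ on $A_1$, $\eta_1=1$ outside $A_2$, and $\eta_1$ is a nonincreasing function of $|x-\xi|$ on each $D_\xi$;
\item $\psi(x,y)$ vanishes near the diagonal and when $x,y$ lie in the same piece, and equals $1$ when they lie in different pieces.
\end{itemize}
We are free to take
$$
h_i=e^{a_i\Lambda\varphi}\prod_{\xi\in S}\chi_0(|x-\xi|)^{2a_ib_i(\xi)-2}
$$
with a large constant $\Lambda$. We will use \eqref{FP} with the data
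\begin{align}
&K=(1-\theta\psi)G,\quad\eta=1-\theta+\theta\eta_1,&&0\le\theta\le1,\label{hom}\\
&K=G,\quad\eta=\eta_1\mathbf 1_D,&&D\text{ a piece}.\label{piece}
\end{align}

\noindent{\it Claim.} Let $\Lambda$ be large. Let $(w_k,c_k)$ solve \eqref{FP} with data of the form \eqref{hom} or \eqref{piece}, with $M\le M_0$ and $c_k\to-\infty$. If $\eta_k\equiv1$, or if $F_k$ is uniformly bounded on $A_3$, then $v_k\to-\infty$ uniformly on $\ov{A_3}$.

To see this, apply Lemma \ref{poho} to $Y=\nabla\varphi$, which vanishes on $S$. The term containing $\nabla\eta_k$ tends to zero. Indeed, if $F_k$ is bounded on $A_3$, then $w_k$ is bounded on $\ov{A_2}\supset\operatorname{supp}\nabla\eta_k$, so $v_k\to-\infty$ there. We obtain
\begin{equation}\label{steep}
\Lambda\int|\nabla\varphi|^2d\mu_k\le C(M_0+M_0^2)+o(1),
\end{equation}
with $C$ independent of $\Lambda$. Fix $\Lambda>C(M_0+M_0^2)/\eps_1$. Then $\mu_k(A_4)\le\eps_1$ for large $k$, and the Claim follows from Lemma \ref{small}.

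\smallskip\noindent{\bf Step 3.} We decouple the pieces. For the data \eqref{hom}, consider the fixed points of $T_c$ such that
\begin{equation}\label{adm}
M\le s,\qquad v\le0\ \text{ on }\ov{A_3}.
\end{equation}
They satisfy {\bf (b)} with $Z=A_3$ and $Z_0=\ov{A_2}$. By Theorem \ref{blowup}(i), for each fixed $c$ they form a compact set as $\theta$ ranges in $[0,1]$. For $c\ll0$ both inequalities in \eqref{adm} are strict, by Theorem \ref{blowup}(ii) and the Claim. So the index of this set does not depend on $\theta$. For $\theta=0$ the second inequality holds automatically, again by the Claim, and the index is $d(s)$ by Step 1.

For a piece $D$ define $T_c^D:C(D)\to C(D)$ by
$$
T_c^D(w)=\int_DG(\cdot,y)\,\eta_1\sum_ih_ie^{a_i(w+c)}dy.
$$
Its fixed points extend to solutions of \eqref{FP} with the data \eqref{piece}. Call a fixed point \emph{admissible} if $M\le M_0$ and $v\le0$ on $D\cap\ov{A_3}$. Admissible fixed points satisfy {\bf (b)} with $Z=A_3\cup(\Sp\setminus D)$ and $Z_0=\ov{A_2}\cup(\Sp\setminus D)$. Hence, as $c\to-\infty$, their masses approach the finite set $\Sigma_0=\Sigma\cap[0,M_0]$. As before, for $\sg\in\Sigma_0$, small $\eps$ and $c\ll0$, those with $|M-\sg|<\eps$ form an isolated compact set, whose index $\iota_D(\sg)$ does not depend on $\eps$ or $c$. Put
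$$
g_D(X)=\sum_{\sg\in\Sigma_0}\iota_D(\sg)X^\sg.
$$

When $\theta=1$, $T_c(w)$ depends only on the restriction of $w$ to the pieces, and its restriction to $D$ is $T^D_c(w|_D)$. By commutativity we may replace $T_c$ by the product of the maps $T_c^D$. By the Claim, for $c\ll0$ the set \eqref{adm} corresponds to the tuples of admissible fixed points whose masses add up to at most $s$. If $s$ is not a sum of $|S|+1$ elements of $\Sigma_0$, additivity and the product formula yield
\begin{equation}\label{prod}
d(s)=\Big[g_{D_0}\prod_{\xi\in S}g_{D_\xi}\Big]_s.
\end{equation}
Note that $\iota_D(0)=1$ for every piece. In fact, by Lemma \ref{small} with $O=\Sp$, the fixed points with $M\le\eps_1$ stay bounded as $c\to-\infty$, and $T_c^D\to0$ uniformly on bounded sets.

\smallskip\noindent{\bf Step 4.} We write $\equiv$ for equality of the terms with exponent less than $M_0$, and we show that
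\begin{equation}\label{cap}
g_{D_\xi}\equiv1-X^{b(\xi)}.
\end{equation}
The map $T_c^{D_\xi}$ commutes with the rotations about $\xi$. By Lemma \ref{circle}, the indices $\iota_{D_\xi}(\sg)$ can be computed in the space of radial functions.

Consider all the radial fixed points, for all $c\in\R$ and with no restriction on the mass. Apply Lemma \ref{poho} to $Y=Y_\xi$. We have $Y\cdot\nabla\eta\le0$, and $2Q_Y\ge1$ on $D_\xi\times D_\xi$ by \eqref{conf}. So $M^2\le CM$. Thus $M$ is bounded, and then $c$ is bounded from above. For $x\in D_\xi\setminus B(\xi,\rho)$, the averages of $G(x,\cdot)$ over the circles centered at $\xi$ are uniformly bounded, so $w$ is bounded on this set. Consequently {\bf (b)} holds with $Z=\{|x-\xi|>\rho\}$, and $v<0$ on $D_\xi\cap\ov{A_3}$ for $c\ll0$.

By Theorem \ref{blowup}(i), the radial fixed points stay bounded for $c$ in bounded intervals. Their total index is therefore independent of $c$, and it is zero because there are none for large $c$. By Theorem \ref{blowup}(iii), for $c\ll0$ their masses are close to $0$ or to $b(\xi)$. The first group has index $1$, so the second has index $-1$. This proves \eqref{cap}.

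\smallskip\noindent{\bf Step 5.} It remains to find $g_{D_0}$. On $D_0$ we have $h_i=e^{a_i\Lambda\varphi}$, so $T_c^{D_0}$ does not involve the numbers $b_i(\xi)$. Let $d_{\rm reg}$ be the degree obtained when all the $b_i(\xi)$ are replaced by $1/a_i$, and take $M_0$ and $\Lambda$ suitable for both problems. By \eqref{prod} and \eqref{cap}, for $s<M_0$ outside a finite set,
\begin{equation}\label{reg}
d_{\rm reg}(s)=\big[g_{D_0}\,(1-X^{b_*})^{|S|}\big]_s.
\end{equation}
But for these values of $b_i(\xi)$ equation \eqref{P} has no singularities, so $d_{\rm reg}$ does not depend on $S$. We compute it by taking instead a pair of antipodal points $\pm\xi$, with $\varphi$ a large multiple of $x\cdot\xi$. Then $|\nabla\varphi|\ge1$ on the whole middle piece. By \eqref{steep}, the admissible fixed points of that piece have $M\le\eps_1$ for $c\ll0$, and so its factor is $1$. Hence $d_{\rm reg}(s)=[(1-X^{b_*})^2]_s$.

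Returning to the given $S$, we deduce from \eqref{reg} that $g_{D_0}\equiv(1-X^{b_*})^{2-|S|}$. The theorem now follows from \eqref{prod} and \eqref{cap}.
\end{proof}

\section{Application to self gravitating multi-strings}\label{s5}

We now turn to \eqref{CS}. In this section
$$
p=\frac1a,\qquad q=N+1,\qquad s=\frac\beta4,
$$
and we define
$$
H(X)=\big(1-X^{\min\{1,p\}}\big)^{1-J}\prod_{j=1}^J\big(1-X^{\min\{p,\,n_j+1\}}\big).
$$
We identify $\R^2\cup\{\infty\}$ with $\Sp$ by stereographic projection, and regard $v=u+2s\log(1+|x|^2)$ as a function on $\Sp$. The area element is $4(1+|x|^2)^{-2}dx$, and the chordal distance from $x$ to $\infty$ is $2(1+|x|^2)^{-1/2}$. Hence, for $2s>\max\{p,q\}$, problem \eqref{CS} is equivalent to \eqref{P} with $a_1=a$, $a_2=1$, $S=\{z_1,\dots,z_J,\infty\}$ and
\begin{equation}\label{data}
b_1(z_j)=p,\quad b_2(z_j)=n_j+1,\quad b_1(\infty)=2s-p,\quad b_2(\infty)=2s-q.
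\end{equation}
The $\phi_i$ are constants which depend continuously on $s$. The singularity of $v$ at $\infty$ is removable because $v$ is bounded. By the degree of \eqref{CS} we mean the degree of this equation.

\begin{theorem}\label{strings}
Let $a>0$ and $n_1,\dots,n_J>0$. There is a set $E\subset\R$, depending only on $a$ and the $n_j$ and having finitely many points in each bounded interval, such that the following holds for all distinct $z_1,\dots,z_J$ and all $\beta>\max\{\frac2a,2(N+1)\}$ with $\beta\notin E$.

\noindent{\bf (i)} If $u_k$ solves \eqref{CS} with mass $\beta_k\to\beta$, then $u_k+\frac{\beta_k}2\log(1+|x|^2)$ is bounded in $L^\infty(\R^2)$.

\noindent{\bf (ii)} The degree of \eqref{CS} is
\begin{equation}\label{dCS}
d=[H]_s-[H]_{\max\{p,q\}-s}.
\end{equation}

\noindent{\bf (iii)} If $a\ge1$ and $\beta\in I_{a,N}$, then $d=-1$ and \eqref{CS} has a solution.

\noindent{\bf (iv)} Let $a<\frac1{N+1}$, let the $n_j$ be integers, and write
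$$
\prod_{j=1}^J(1+X+\dots+X^{n_j})=\sum_{l\in\mathbb Z}\kappa_lX^l.
$$
Then $d=\kappa_{\lceil s\rceil-1}-\kappa_{\lceil p-s\rceil-1}$. If $\beta\in I_{a,N}$, then $d=-\kappa_{\lceil p-s\rceil-1}\le-1$ and \eqref{CS} has a solution.
\end{theorem}

\begin{remark}
If $\frac1{2(N+1)}\le a<\frac1{N+1}$, the Pohozaev identity excludes every $\beta\notin I_{a,N}$ for superimposed strings, see \cite{T}. In this range {\bf (iv)} therefore determines, up to a finite set, the masses common to all configurations. For $N$ simple strings $\kappa_l=\binom Nl$, and there are at least $|d|$ solutions whenever all of them are nondegenerate. Separating the strings can also create new masses. For $a=\frac14$ and $N=2$, superimposed strings require $12<\beta<16$, while two distinct simple strings have $d=-1$ for all $\beta\in(8,16)\setminus E$, $\beta\neq12$.
\end{remark}

\begin{remark}
We do not know whether the finitely many masses in $E\cap I_{a,N}$ are attained by every configuration. Nor do we claim that $d=0$ implies nonexistence.
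\end{remark}

Let $\Sigma_s$ be the set $\Sigma$ relative to the data \eqref{data}. We take
$$
E=\{4s:\ 2s>\max\{p,q\},\ s\in\Sigma_s\}.
$$
Since $\Sigma_s$ depends on $s$, the following fact is not contained in Corollary \ref{finite}.

\begin{lemma}\label{moving}
The set $E$ has finitely many points in each bounded interval.
\end{lemma}

\begin{proof}
The function $\mathfrak n$ does not depend on the $b_i(\xi)$, so only finitely many types occur for bounded $s$. Fix one. The conditions that a tree of this type be balanced for the data \eqref{data}, and have mass $s$, define a semialgebraic set in the variables $(s,l_e,\nu_i(\zeta))$. Suppose that its projection on the $s$-axis is infinite. Then the projection contains an interval over which the set has a $C^1$ section, by the Tarski--Seidenberg theorem, semialgebraic choice and the piecewise smoothness of semialgebraic functions \cite{vdD}. We denote by a dot the derivative in $s$ along this section. From \eqref{B1},
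\begin{equation}\label{dB1}
4\sg_e\dot\sg_e-2\sum_ib_i(e)\dot\sg_{e,i}=
\begin{cases}4\sg_e&\text{if $e$ is labelled by }\infty,\\0&\text{otherwise.}\end{cases}
\end{equation}
Multiply \eqref{B2} by $\dot\nu_i(\zeta)$ and sum. Since the mass is $s$, we get $4\sum l_e\sg_e=1$, where the sum is over the edges labelled by $\infty$. These edges therefore form a nonempty path. Let $l_*$ be its length, $e_*$ its last edge and $\zeta_*$ its endpoint.

At $\zeta_*$ the left hand side of \eqref{B2} equals $1-2l_*b_i(\infty)<1$, so $\zeta_*$ carries no mass. Let $e$ be one of the edges leaving $\zeta_*$ away from the root. This edge and all those beyond it are regular. If $e\prec\zeta$ and $\nu_i(\zeta)>0$, then the part of the sum \eqref{B2} between $\zeta_*$ and $\zeta$ equals $2l_*b_i(\infty)$. Multiplying by $\dot\nu_i(\zeta)$, summing over these $(\zeta,i)$ and using \eqref{dB1}, we obtain the first of the relations
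\begin{equation}\label{sys}
(2s-p)\dot\sg_{e,1}+(2s-q)\dot\sg_{e,2}=0,\qquad(2\sg_e-p)\dot\sg_{e,1}+(2\sg_e-1)\dot\sg_{e,2}=0.
\end{equation}
The second is \eqref{dB1} for $e$. Sum the first relation over the edges leaving $\zeta_*$ and compare with \eqref{dB1} for $e_*$. This gives
$$
\sum_e\dot\sg_e=\dot\sg_{e_*}=1.
$$
In particular $p\ne q$, for otherwise the first relation in \eqref{sys} would give $\dot\sg_e=0$ for all these edges.

After shrinking the interval, each $\dot\sg_e$ is either identically zero or nowhere zero. Let $n\ge1$ be the number of edges of the second kind. For each of them the determinant of \eqref{sys} vanishes, that is,
$$
(p-q)\sg_e=(p-1)s-\tfrac12pN.
$$
Differentiating and summing, we find $p-q=n(p-1)$. Equivalently $(n-1)(1-p)=N>0$, so $p<1$. These $n$ edges then carry the total mass
$$
s+\frac{pN}{2(1-p)}>s,
$$
which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strings}]
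The set $E$ has the stated properties by Lemma \ref{moving}, and {\bf (i)} follows from Theorem \ref{blowup}(ii). For the data \eqref{data} we have $g(X)=H(X)(1-X^{2s-\max\{p,q\}})$, so {\bf (ii)} follows from Theorem \ref{degree}.

If $a\ge1$, then $H=1-X^p$. The condition $\beta\in I_{a,N}$ means that $s>p$ and $0<q-s<p$. Hence $d=0-1$, which is {\bf (iii)}.

In case {\bf (iv)} we have $p>q\ge n_j+1$. So $H=(1-X)\sum_l\kappa_lX^l$ and $[H]_t=\kappa_{\lceil t\rceil-1}$, which gives the formula for $d$. The condition $\beta\in I_{a,N}$ means that $s>N+1$ and $0<p-s<N+1$. Finally, $\kappa_l\ge1$ for $0\le l\le N$, and $\kappa_l=0$ otherwise.
\end{proof}

We conclude by showing that the existence result cannot hold for all $a$.

\begin{proposition}\label{obstr}
Let the $n_j$ be integers. Every solution of \eqref{CS} satisfies
\begin{equation}\label{sin}
\Big|\sin\frac{\pi\beta}4\Big|\le\frac18\int_{\R^2}e^{au}.
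\end{equation}
If $\frac1{N+1}<a<\frac1{1+\max_jn_j}$ and $\beta\notin4\mathbb N$, then for all large $L$ problem \eqref{CS} has no solution with strings at $Lz_1,\dots,Lz_J$.
\end{proposition}

\begin{proof}
In complex notation let $P(z)=\prod_j(z-z_j)^{n_j}$, and consider the smooth $SU(2)$ connection $d+\mathcal A$ on $\R^2$ given by
$$
\mathcal A=\begin{pmatrix}\alpha&-\ov\omega\\\omega&-\alpha\end{pmatrix},\qquad\alpha=\frac14(u_{\bar z}\,d\bar z-u_z\,dz),\qquad\omega=\frac{Pe^{u/2}}{\sqrt8}\,dz.
$$
Since $d\omega=2\alpha\wedge\omega$, its curvature $d\mathcal A+\mathcal A\wedge\mathcal A$ is diagonal, with entries
$$
\pm\tfrac18\big(\Delta u+|P|^2e^u\big)\,dz\wedge d\bar z=\pm\tfrac i4e^{au}\,dx_1\wedge dx_2.
$$
Let $W_r$ be the holonomy along the circle $|z|=r$. The operator norm $\|W_r-I\|$ is gauge invariant, and in any unitary gauge it is at most the integral of $\|\mathcal A\|$ along the circle. In the radial gauge, the angular component of $\mathcal A$ is the integral of the curvature along the radius. Hence $\|W_r-I\|\le\frac14\int e^{au}$.

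On the other hand, in the original gauge, as $r\to\infty$,
$$
\int_{|z|=r}|\omega|=O(r^{N+1-\beta/2})\to0,\qquad\int_{|z|=r}\alpha=\frac i4\int_{|z|<r}f\to\frac{i\pi\beta}2.
$$
So $\|W_r-I\|\to|e^{i\pi\beta/2}-1|=2|\sin\frac{\pi\beta}4|$, and \eqref{sin} follows.

For the second assertion, H\"older's inequality gives
$$
\int_{\R^2}e^{au}\le(2\pi\beta)^a\Big(\int_{\R^2}|P|^{-\frac{2a}{1-a}}\Big)^{1-a}.
$$
The last integral is finite in the stated range of $a$. Replacing each $z_j$ by $Lz_j$ multiplies the right hand side by $L^{2-2a(N+1)}$, which tends to zero as $L\to\infty$. This contradicts \eqref{sin}.
\end{proof}

\begin{remark}
Proposition \ref{obstr} agrees with \eqref{dCS}. In its range of $a$, and for $s\notin\mathbb N$, that formula gives $d=\kappa_{\lfloor s\rfloor}-\kappa_{N-\lfloor s\rfloor}$, which vanishes because $\kappa_l=\kappa_{N-l}$.
\end{remark}

\section{Appendix}

The following property of circle actions is well known, see for instance \cite{IV}. We include a proof in the setting of section \ref{s4}.

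\begin{lemma}\label{circle}
Let $D$ be a closed spherical cap, let the circle act on $C(D)$ by rotations about the center, and let $C_{\rm rad}$ be the subspace of radial functions. Let $T:C(D)\to C(D)$ be continuous, compact and equivariant. If $\Omega$ is a bounded invariant open set with no fixed point of $T$ on $\partial\Omega$, then
$$
\deg(I-T,\Omega,0)=\deg\big((I-T)|_{C_{\rm rad}},\Omega\cap C_{\rm rad},0\big).
$$
\end{lemma}

\begin{proof}
Approximate $T$ uniformly on $\ov\Omega$ by a continuous map with values in the space $V$ of restrictions to $D$ of polynomials of some bounded degree, and average it over the group. This reduces the statement to an equivariant map $\Phi$ in the finite dimensional space $V=V_0\oplus V_1$, where $V_0$ is the fixed subspace and $V_1$ its invariant complement.

Write $\Phi=(\Phi_0,\Phi_1)$, and note that $\Phi_1=0$ on $V_0$. Let $\chi$ be an invariant cut-off function, compactly supported in $\Omega$ and equal to $1$ near the zeros of $\Phi$ in $\Omega\cap V_0$. Replacing $\Phi_1(x_0,x_1)$ by $(1-\chi)\Phi_1+\chi x_1$ changes neither the degree nor the restriction to $V_0$. The zeros in $V_0$ are now isolated from the others, and they contribute exactly $\deg(\Phi|_{V_0},\Omega\cap V_0,0)$.

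The other zeros form a compact invariant subset of $V\setminus V_0$. For every large prime $n$, the cyclic subgroup of order $n$ acts freely on $V\setminus V_0$. Regard $\Phi$ as an invariant vector field, perturb it on the quotient so that its zeros become nondegenerate, and lift it back. The zeros then come in orbits of $n$ points with equal indices. Their total contribution is thus divisible by every large prime, and so it is zero.
\end{proof}

\end{document}
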